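\documentclass[12pt]{article}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Uniqueness, long-time behavior and stability of entropy solutions
for general linearly degenerate systems of rich type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract.} {\small For every linearly degenerate diagonal system of rich type
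in one space dimension, even with crossing eigenvalues, we prove that the bounded
entropy solution is unique and give a formula for it. If the data differ from Riemann
data by an integrable function of any size, the solution converges in $L^1$ to
explicit traveling waves, with a rate. We also find the optimal modulus of $L^1$
stability, uniformly in time. Conversely, every strictly hyperbolic, linearly
degenerate diagonal system which is not rich has smooth solutions that start
arbitrarily close to a constant state in $L^1\cap L^\infty$ and whose $L^1$ distance
to it is unbounded. Among these systems, richness is therefore necessary and
sufficient both for the convergence and for the stability.}
\end{minipage}
\end{center}

\section{Introduction}

Waves of a linearly degenerate characteristic field neither break nor spread. The
solutions of a hyperbolic system having only such fields are thus expected to split
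into traveling waves. Liu \cite{Liu77} described the large-time behavior of systems
of conservation laws with data of small total variation, and found traveling waves in
the linearly degenerate fields. For classical solutions, convergence to traveling
waves was proved by Kong and Yang \cite{KY03} for small decaying data, and by Liu and
Zhou \cite{LZ07} for diagonal systems with large data. These results require data of
finite total variation.

Data which are only bounded can be handled if the system is rich in the sense of Serre
\cite{Ser}, or semi-Hamiltonian in the language of Tsarev \cite{Ts}. Each field then
carries a positive conserved density $N_i$. Global entropy solutions were constructed
by Chen \cite{Ch92} under strict hyperbolicity, and by Li, Peng and Ruiz \cite{LPR09}
for eigenvalues of constant multiplicity. The latter authors also proved uniqueness
when all the $N_i$ coincide, in which case one Lagrangian coordinate linearizes the
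system. Under the same restriction, Peng and Yang \cite{PY12} extended their study
\cite{PY10} of extremal surfaces and obtained $L^1$ stability and a conditional
convergence theorem (Proposition \ref{P1.1} below). They record uniqueness for a
general rich system as an open problem \cite[Remark 1.1]{PY12}.

Two other lines of work are close to ours. For conservative systems with Riemann
coordinates and coinciding shock and rarefaction curves, Bianchini \cite{Bi01} built a
semigroup on $L^\infty$, continuous in $L^1_{loc}$, whose characteristics depend on the
data in a Lipschitz way, whatever their total variation. He assumes that the eigenvalues
have disjoint ranges and that certain jumps are linearly independent, and his uniqueness
statement concerns the semigroup rather than individual entropy solutions. On the
integrable side, Ferapontov \cite{Fe91} showed that a linearly degenerate rich system
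with distinct eigenvalues is described locally by a St\"ackel matrix, that is, one whose
$i$th column depends on $w_i$ only. He deduced quadratures for smooth solutions (see
also \cite{EKPZ}). Similar formulas occur in generalized hydrodynamics \cite{DSY},
where H\"ubner and Doyon \cite{HD24} proved existence and uniqueness under a contraction
condition; see \cite{AN26} for the Toda lattice. Those models have a continuum of
components, a case we do not consider.

We show that richness alone is enough for a complete theory, and that it cannot be
dispensed with. Without any common density, any condition on the multiplicity of the
eigenvalues or any smallness, the entropy solution is unique (Theorem \ref{T2.1}), it
converges to explicit traveling waves for every integrable perturbation of Riemann data
(Theorem \ref{T3.1}), and it is $L^1$ stable with an optimal modulus (Theorem
\ref{T4.1}). For arbitrary bounded data and a field separated from the others, Theorem
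\ref{T3.2} gives a necessary and sufficient condition for convergence. Finally,
convergence and stability fail for every strictly hyperbolic, linearly degenerate
diagonal system which is not rich (Theorem \ref{T5.1}). The positive results rest on a
global version of Ferapontov's matrix, together with the observation that its
determinant remains positive when each column is averaged separately. This is what
allows rough data of any size.

We now fix the setting. With $K_n=\{1,\dots,n\}$, we study the Cauchy problem
\begin{gather}
\pa_t w_i+\lambda_i(w)\,\pa_x w_i=0,\qquad i\in K_n,\quad t>0,\quad x\in\R,\label{sys}\\
w(0,x)=w^0(x).\label{init}
\end{gather}
The $\lambda_i$ are $C^\infty$ near a compact box $Q\subset\R^n$, that is, a product of
$n$ nondegenerate intervals of any length. \emph{All initial data are measurable with
values in $Q$.} A solution combines values taken by the different $w_i^0$ at different
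points, so a box is the natural state space, and it is implicit in the formulas of
\cite{PY12}. Data for which no such box fits in the domain of the system are not
treated here.

Write $\pa_j=\pa/\pa w_j$. We call (\ref{sys}) \emph{linearly degenerate and rich} if
there are smooth functions $N_i>0$ such that
\begin{equation}\label{rich}
(\lambda_j-\lambda_i)\,\pa_jN_i=N_i\,\pa_j\lambda_i\quad\text{on }Q,\qquad i,j\in K_n.
\end{equation}
The case $j=i$ is the linear degeneracy $\pa_i\lambda_i=0$. For eigenvalues of constant
multiplicity, (\ref{rich}) is the hypothesis of \cite{LPR09,PY12}. In Sections 2--4 it
is our only standing assumption, so the eigenvalues may cross. Under (\ref{rich}),
smooth solutions satisfy
\begin{equation}\label{cons}
\pa_t\big(N_i(w)h(w_i)\big)+\pa_x\big(N_i(w)\lambda_i(w)h(w_i)\big)=0
\end{equation}
for all smooth $h$. As in \cite{LPR09,PY12}, weak solutions are defined by two of these
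laws for each $i$.

\begin{defin}\label{D1}
A measurable function $w:\R^+\times\R\to Q$ is an entropy solution of
(\ref{sys})--(\ref{init}) if, for all $i\in K_n$ and for $h(v)=1$ and $h(v)=v$, it
satisfies (\ref{cons}) in the sense of distributions with initial value
$N_i(w^0)h(w_i^0)$.
\end{defin}

For comparison, here is the convergence theorem of Peng and Yang
\cite[Theorem 3.1]{PY12}.

\begin{prop}\label{P1.1}
Assume that the eigenvalues have constant multiplicity and that (\ref{rich}) holds with
$N_1=\dots=N_n$. Let $w^0-\bar w\in L^1(\R)$ and $w^0(x)\to\bar w$ as $|x|\to\infty$.
Let $\psi_i(x)$ be the limit as $t\to+\infty$ of $X_i(t,x)-\lambda_i(\bar w)t$, where
$X_i(\cdot,x)$ is the $i$th characteristic issued from $x$. If each $\psi_i$ is
Lipschitz and $\psi_i'\ge C_0>0$, then
$w_i(t,\cdot)-w_i^0\big(\psi_i^{-1}(\cdot-\lambda_i(\bar w)t)\big)\to0$ in $L^1(\R)$.
\end{prop}

In \cite{PY12} the hypothesis on $\psi_i$ is checked for small data, and for large data
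in the Born--Infeld models. We shall see that it always holds.

Section 2 contains the solution formula and the uniqueness theorem. The long-time
behavior is studied in Section 3, and stability in Section 4. Section 5 deals with
systems which are not rich, and Section 6 with two examples. Unless stated otherwise,
$c$ and $C$ are positive constants depending only on the system and on $Q$.

\section{Explicit expression and uniqueness of entropy solutions}

We begin by grouping the indices into classes $I_1,\dots,I_s$, putting $i$ and $j$ in
the same class when $\lambda_i\equiv\lambda_j$ on $Q$. Accordingly we write
$w=(u_1,\dots,u_s)$ and $Q=Q_1\times\dots\times Q_s$, with $u_p=(w_i)_{i\in I_p}\in Q_p$.
Let $\mu_p$ be the eigenvalue of the class $I_p$, and let $\rho_p$ be one of the $N_i$,
$i\in I_p$. We set $\mu=(\mu_1,\dots,\mu_s)^\top$ and $\one=(1,\dots,1)^\top$. By
(\ref{rich}),
\begin{equation}\label{alg}
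\mu_q\ \text{ and }\ N_i\,(\mu_p-\mu_q)\quad(i\in I_p)\quad\text{are independent of }u_q.
\end{equation}

Fix a base state $\bar w=(\bar u_1,\dots,\bar u_s)\in Q$ and let $\bar\mu=\mu(\bar w)$.
Denote by $\bar w[u_q]$ the state obtained from $\bar w$ by replacing its $q$th block by
$u_q$. Define
\begin{equation}\label{ag}
a_q(w)=\frac{\rho_q(w)}{\rho_q(\bar w[u_q])},\qquad g_{qq}=1,\qquad
g_{pq}(u_q)=1-\frac{\rho_p(\bar w[u_q])}{\rho_p(\bar w)}\quad(p\ne q).
\end{equation}
The $q$th column $g_q(u_q)$ of the matrix $g(w)=(g_{pq}(u_q))$ depends on $u_q$ only.
For $p\ne q$ we have $|g_{pq}(u_q)|\le C|u_q-\bar u_q|$, and (\ref{alg}) gives
\begin{equation}\label{geig}
g_{pq}(u_q)=\frac{\mu_p(\bar w[u_q])-\bar\mu_p}{\mu_p(\bar w[u_q])-\bar\mu_q}
\qquad\text{if }\bar\mu_p\ne\bar\mu_q.
\end{equation}
The first lemma is the global form of the St\"ackel representation of \cite{Fe91}.

\begin{lemma}\label{L2.1}
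For all $w\in Q$,
\begin{equation}\label{st}
\sum_{q}a_q(w)\,g_q(u_q)=\one,\qquad \sum_q a_q(w)\mu_q(w)\,g_q(u_q)=\bar\mu,
\qquad \det g(w)\ge c.
\end{equation}
Moreover, for $i\in I_p$ the ratio $N_i/\rho_p$ depends on $u_p$ only.
\end{lemma}

\begin{proof}
\emph{Step 1: transport of vectors.} For $S\subset K_s$, an \emph{$S$-face} is a subset
of $Q$ obtained by letting the blocks $u_q$, $q\in S$, vary and freezing the others. A
$\{q\}$-face is called a \emph{$q$-line}. For $w,w'$ on a $q$-line, define a linear map
of $\R^s$ by
$$(T_{w'w}v)_p=v_q+\frac{\rho_p(w)}{\rho_p(w')}\,(v_p-v_q),\qquad p\in K_s.$$
On a line we have $T_{w''w'}T_{w'w}=T_{w''w}$. Moreover,
$$T_{w'w}\one=\one,\qquad T_{w'w}\,\mu(w)=\mu(w'),\qquad
\det T_{w'w}=\prod_{p\ne q}\frac{\rho_p(w)}{\rho_p(w')}>0,$$
the second identity being (\ref{alg}). By composition, we transport vectors along any
path made of finitely many steps on lines. If $v_q=m$ for all $q\in S$, then any path
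from $w$ to $w'$ inside an $S$-face carries $v$ to the vector
\begin{equation}\label{face}
v'_p=m+\frac{\rho_p(w)}{\rho_p(w')}\,(v_p-m),\qquad p\in K_s.
\end{equation}
Taking $v=\mu(w)$, we obtain the following fact.
\begin{itemize}
\item[$(*)$] If the $\mu_q$, $q\in S$, have a common value $m$ at one point of an
$S$-face, they equal $m$ on the whole face, and each other $\mu_l$ equals $m$ either
everywhere or nowhere on it.
\end{itemize}

\emph{Step 2: leaving the crossing set.} Let $p\ne q$. Call a $\{p,q\}$-face
\emph{regular} if $\mu_p\ne\mu_q$ on it. By $(*)$, $\mu_p=\mu_q$ throughout any other
$\{p,q\}$-face. A \emph{move} of a nonregular face consists in changing one frozen block
$u_l$ such that $\mu_l\ne\mu_p=\mu_q$ on that face. We claim that finitely many moves
lead to a regular face.

Choose $z\in Q$ with $\mu_p(z)\ne\mu_q(z)$, which is possible by the definition of the
classes. Given a nonregular face, let $S$ consist of $p$, $q$ and the indices $l$ for
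which the frozen block differs from $z_l$. The face lies in the $S$-face through $z$. By
$(*)$, the $\mu_l$, $l\in S$, therefore do not all coincide on it. Hence, for some
$l\in S\setminus\{p,q\}$, replacing $u_l$ by $z_l$ is a move. This decreases $S$, and the
$\{p,q\}$-face through $z$ is regular, so the claim follows.

\emph{Step 3: the transport around a rectangle is the identity.} Consider a rectangle in
a $\{p,q\}$-face, with a corner $w$. The transport around it fixes the hyperplane
$\{v_p=v_q\}$ pointwise by (\ref{face}), and it fixes $\mu(w)$. It is thus the identity
if the face is regular. In a move, a rectangle and its image are the two bases of a
prism whose four sides lie in regular $\{p,l\}$-faces or $\{q,l\}$-faces. So the
assertion passes from the image back to the rectangle, and Step 2 proves it in general.

Similarly, for $i\in I_p$, (\ref{alg}) shows that $N_i/\rho_p$ is constant on every
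$l$-line through a point where $\mu_l\ne\mu_p$. Hence it is independent of $u_q$ on
regular $\{p,q\}$-faces, and it is unchanged by a move. By Step 2 it is independent of
$u_q$ for all $q\ne p$.

\emph{Step 4: conclusion.} By Step 3, consecutive steps of a path can be interchanged,
so the transport depends only on the end points. Let $\mathcal T$ be the transport from
$w$ to $\bar w$, and $e_q$ the $q$th basis vector. Go first from $w$ to $\bar w[u_q]$
with $u_q$ fixed. By (\ref{face}) with $m=0$, this carries $e_q$ to $a_q(w)e_q$. The last
step, along a $q$-line, carries $e_q$ to $g_q(u_q)$. Hence
$\mathcal Te_q=a_q(w)g_q(u_q)$. Since $\mathcal T\one=\one$, $\mathcal T\mu(w)=\bar\mu$
and $\det\mathcal T>0$, we get (\ref{st}), the lower bound being uniform by compactness.
\end{proof}

The next lemma replaces the inverse function theorem for rough data.

\begin{lemma}\label{L2.2}
Let $\emptyset\ne S\subset K_s$, and let $v_q:\R\to Q_q$ and $\theta_q:\R\to[1/L,L]$ be
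measurable for $q\in S$. Then
$$F_S(\xi)=\Big(\sum_{q\in S}\int_0^{\xi_q}\theta_q(x)\,g_{pq}(v_q(x))\,\md x\Big)_{p\in S}$$
is a bi-Lipschitz map of $\R^S$ onto itself. For every $d\in\R^S$, each component of
$y\mapsto F_S^{-1}(y\one-d)$ is an increasing bi-Lipschitz function on $\R$. The
constants depend only on the system, $Q$ and $L$.
\end{lemma}

\begin{proof}
Let $z\in Q$ have blocks $z_q=\bar u_q$ for $q\notin S$. The corresponding columns of
$g(z)$ are the $e_q$. So the submatrix $g_S(z)=(g_{pq}(z_q))_{p,q\in S}$ has determinant
$\det g(z)\in[c,C]$. By (\ref{st}), the combination of its columns with coefficients
$a_q(z)$ is $\one$. Replacing its $q$th column by $\one$ therefore gives the determinant
$a_q(z)\det g(z)\in[c,C]$.

Now $F_S(\xi)-F_S(\xi')=G\,(\xi-\xi')$, where the $q$th column of $G$ is the mean value
of $(\theta_qg_{pq}(v_q))_{p\in S}$ between $\xi_q'$ and $\xi_q$ (its value at any point
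if $\xi_q=\xi'_q$). The determinant is linear in each column. Hence $\det G$ is an
average of the numbers
$$\det g_S(z)\prod_{q\in S}\theta_q(x_q),\qquad z_q=v_q(x_q)\quad(q\in S),$$
over independent points $x_q$. These states $z$ belong to $Q$, because $Q$ is a product.
So $\det G$ lies between two positive constants. The same is true after one column of
$G$ is replaced by $\one$.

It follows that $G^{-1}$ is bounded and $F_S$ is bi-Lipschitz. Its range is closed, and
it is open by invariance of domain, so $F_S$ is onto. If
$F_S(\xi)-F_S(\xi')=h\one$ with $h\ne0$, Cramer's rule shows that each
$(\xi_q-\xi'_q)/h$ lies between two positive constants.
\end{proof}

The third lemma is the passage to Lagrangian coordinates, as in \cite{Wa87,LPR09}. We
use it for an arbitrary entropy solution. Here and below, the chain rule holds almost
everywhere because bi-Lipschitz changes of variables preserve null sets.

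\begin{lemma}\label{L2.3}
Let $w$ be an entropy solution. There are Lipschitz functions $\xi_p(t,x)$, independent
of $\bar w$, such that $\xi_p(0,x)=x$, $c\le\pa_x\xi_p\le C$ and, almost everywhere,
\begin{equation}\label{dxi}
u_p=u_p^0(\xi_p),\qquad
a_p\big(w^0(\xi_p)\big)\,\md\xi_p=a_p(w)\,\big(\md x-\mu_p(w)\,\md t\big).
\end{equation}
\end{lemma}

\begin{proof}
By Definition \ref{D1}, there are Lipschitz functions $Y_i$ and $Z_i$ with
$$\md Y_i=N_i(w)\big(\md x-\lambda_i(w)\,\md t\big),\qquad \md Z_i=w_i\,\md Y_i,$$
equal at $t=0$ to $\int_0^xN_i(w^0)$ and $\int_0^xN_i(w^0)w_i^0$. Let $Y$ be the function
$Y_i$ belonging to $\rho_p$, and set $\xi_p=Y(0,\cdot)^{-1}\circ Y$. Then
$(t,x)\mapsto(t,\xi_p)$ is a bi-Lipschitz map of the half-plane onto itself.

For $i\in I_p$, the forms $\md Y_i$ and $\md Z_i$ are multiples of $\md\xi_p$ almost
everywhere. So $Y_i$ and $Z_i$ are independent of $t$ in the new coordinates, that is,
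$Y_i=Y_i(0,\xi_p)$ and $Z_i=Z_i(0,\xi_p)$. Differentiating in $x$ and taking the
quotient gives $w_i=w_i^0(\xi_p)$. Finally, $\rho_p(w^0(\xi_p))\,\md\xi_p=\md Y$, and we
divide this identity by $\rho_p(\bar w[u_p])$.
\end{proof}

From now on, $F_S$ denotes the map of Lemma \ref{L2.2} with $v_q=u_q^0$ and
$\theta_q=a_q(w^0)$, and $F=F_{K_s}$.

\begin{theorem}\label{T2.1}
Assume (\ref{rich}). For every datum $w^0$, problem (\ref{sys})--(\ref{init}) has
exactly one entropy solution. It is given by $u_p(t,x)=u_p^0(\xi_p(t,x))$, where
$\xi=\xi(t,x)\in\R^s$ is the unique solution of
\begin{equation}\label{formula}
\sum_{q=1}^s\int_0^{\xi_q}a_q\big(w^0(y)\big)\,g_{pq}\big(u_q^0(y)\big)\,\md y
=x-\bar\mu_p\,t,\qquad p\in K_s.
\end{equation}
The function $\xi$ does not depend on $\bar w$. The functions $\xi^1,\xi^2$ belonging to
two data $w^{1,0},w^{2,0}$ satisfy
\begin{equation}\label{xistab}
|\xi^2(t,x)-\xi^1(t,x)|\le C\,\|w^{2,0}-w^{1,0}\|_{L^1(\R)},\qquad t\ge0,\quad x\in\R.
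\end{equation}
\end{theorem}

\begin{proof}
Equation (\ref{formula}) reads $F(\xi)=x\one-t\bar\mu$, and (\ref{st}) gives
$F(x\one)=x\one$.

Let $w$ be an entropy solution and $\xi$ the function of Lemma \ref{L2.3}. By
(\ref{dxi}) and (\ref{st}),
$$\md\big(F(\xi)\big)=\sum_qg_q(u_q)\,a_q\big(w^0(\xi_q)\big)\,\md\xi_q
=\sum_qg_q(u_q)\,a_q(w)\big(\md x-\mu_q(w)\,\md t\big)=\one\,\md x-\bar\mu\,\md t.$$
Since $\xi(0,0)=0$, (\ref{formula}) holds. As $F$ is injective, $\xi$ and $w$ are
determined by $w^0$.

Conversely, define $\xi$ by (\ref{formula}) and put $u_p=u_p^0(\xi_p)$. By Lemma
\ref{L2.2}, $\xi$ is Lipschitz, $\xi_p(0,x)=x$, and each $\xi_p(t,\cdot)$ is increasing
and bi-Lipschitz, uniformly in $t$. Differentiating (\ref{formula}) and using
(\ref{st}), we find that the two sums in the last display are equal. Since $g(w)$ is
invertible, (\ref{dxi}) follows. Its $\md x$ component holds for every $t$ and almost
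every $x$, as we see by differentiating at fixed $t$.

Let $i\in I_p$. By Lemma \ref{L2.1}, $N_i(w)h(w_i)=a_p(w)H(u_p)$ for some function $H$.
By (\ref{dxi}), the Lipschitz function $\int_0^{\xi_p}a_p(w^0)H(u_p^0)\,\md y$ has
differential $N_i(w)h(w_i)(\md x-\lambda_i(w)\,\md t)$. At $t=0$ it equals
$\int_0^xN_i(w^0)h(w_i^0)\,\md y$. So (\ref{cons}) holds with the right initial value,
for all smooth $h$.

Finally, the maps $F^1,F^2$ belonging to two data satisfy
$|F^2-F^1|\le C\|w^{2,0}-w^{1,0}\|_{L^1}$. Since
\begin{equation}\label{xiF}
|\xi^2-\xi^1|\le C\,|F^2(\xi^2)-F^2(\xi^1)|=C\,|F^1(\xi^1)-F^2(\xi^1)|,
\end{equation}
we obtain (\ref{xistab}).
\end{proof}

\begin{remark}
The proof of Lemma \ref{L2.3}, applied to one index at a time, shows that $w_i$ takes
only values of $w_i^0$. Hence uniqueness also holds among solutions with values in any
larger compact set on which (\ref{rich}) is valid. If $w^0$ is of class $C^k$, so is
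$w$, by (\ref{formula}).
\end{remark}

\section{Long-time behavior of entropy solutions}

We now let $t\to+\infty$ in (\ref{formula}), taking as base state the one seen by the
wave under study. For a bounded function $f$, set
$$\omega_f(h)=\sup_{|k|\le h}\|f(\cdot+k)-f\|_{L^1(\R)}.$$
This is nondecreasing and subadditive in $h$, so that
$\omega_f(Lh)\le(L+1)\,\omega_f(h)$. The following lemma is a quantitative form of
\cite[Lemmas 3.7 and 4.2]{PY12}.

\begin{lemma}\label{L3.1}
Let $\alpha,\beta$ be increasing bi-Lipschitz functions on $\R$ with constant $L$, and
let $|\alpha-\beta|\le h$ on a measurable set $E$. Then
\begin{equation}\label{comp}
\int_E|f\circ\alpha-f\circ\beta|\,\md x\le7L\,\omega_f(h).
\end{equation}
If $f_m\to f$ in $L^1_{loc}$, and $\alpha_m\to\alpha$ locally uniformly with a common
bi-Lipschitz constant, then $f_m\circ\alpha_m\to f\circ\alpha$ in $L^1_{loc}$.
\end{lemma}

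\begin{proof}
For $x\in E$, insert $f(\alpha(x)+k)$ and average over $k\in[0,h]$. This gives
$$|f(\alpha)-f(\beta)|\le\frac1h\int_0^h|f(\alpha+k)-f(\alpha)|\,\md k
+\frac1h\int_{-h}^{2h}|f(\beta+k)-f(\beta)|\,\md k.$$
Integrating in $x$ and changing variables, we obtain the bound
$L\omega_f(h)+3L\omega_f(2h)$, whence (\ref{comp}). For the second assertion,
$(f_m-f)\circ\alpha_m\to0$ in $L^1_{loc}$ by a change of variable, and (\ref{comp})
applies to $f$ cut off outside a large interval.
\end{proof}

Let $w^\pm=(u_1^\pm,\dots,u_s^\pm)\in Q$, and let $w^R(x)=w^\pm$ for $\pm x>0$. For this
Riemann datum the map $F$ is positively homogeneous. So the solution $\xi^R$ of
(\ref{formula}) satisfies $\xi^R(t,x)=t\,\xi^R(1,x/t)$. Let $\sigma_p$ be the zero of the
increasing function $\xi_p^R(1,\cdot)$. In the solution of the Riemann problem, $u_p$
jumps from $u_p^-$ to $u_p^+$ across the line $x=\sigma_pt$.

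Fix one value $\sigma$ among $\sigma_1,\dots,\sigma_s$. Put
$$S=\{p:\sigma_p=\sigma\},\qquad\nu_q=\sgn(\sigma-\sigma_q),$$
and choose the base state
\begin{equation}\label{base}
\bar u_q=u_q^+\ \text{ if }\sigma_q\le\sigma,\qquad
\bar u_q=u_q^-\ \text{ if }\sigma_q>\sigma.
\end{equation}

\begin{lemma}\label{L3.2}
We have $\sgn(\sigma-\bar\mu_q)=\nu_q$ for all $q$. In particular, $\bar\mu_p=\sigma$ for
$p\in S$. If $\mu_1<\dots<\mu_s$ on $Q$, then $\sigma_1<\dots<\sigma_s$ and
$\sigma_p=\mu_p(u_1^+,\dots,u_p^+,u_{p+1}^-,\dots,u_s^-)$.
\end{lemma}

\begin{proof}
The number $\zeta_q=\xi_q^R(1,\sigma)$ has sign $\nu_q$. Between $0$ and $\zeta_q$ we
have $u_q^R=\bar u_q$, hence $g_q=e_q$. So the $q$th equation of (\ref{formula}) says
that $\sigma-\bar\mu_q$ is a positive multiple of $\zeta_q$. If the eigenvalues are
ordered and $\sigma=\sigma_p$, then $\nu_q=\sgn(\bar\mu_p-\bar\mu_q)=\sgn(p-q)$, which
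gives the last assertion.
\end{proof}

Suppose now that $w^0-w^R\in L^1(\R)$. Set
$$\tau(r)=\int_{|x|>r}|w^0-w^R|\,\md x,\qquad\omega=\omega_{w^0}.$$
Then $\tau(r)\to0$ as $r\to\infty$ and $\omega(h)\to0$ as $h\to0$. Define
$d=(d_p)_{p\in S}$ and $\phi=(\phi_p)_{p\in S}$ by
\begin{equation}\label{phi}
d_p=\sum_{q\notin S}\int_0^{\nu_q\infty}a_q(w^0)\,g_{pq}(u_q^0)\,\md x,\qquad
\phi(y)=F_S^{-1}(y\one-d).
\end{equation}
The integrals converge and $|d|\le C\tau(0)$, since $|g_{pq}(u_q^0)|\le C|w^0-w^R|$ on
the half-line concerned.

\begin{theorem}\label{T3.1}
Assume (\ref{rich}) and $w^0-w^R\in L^1(\R)$. For each $p\in K_s$, let $\phi_p$ be given
by (\ref{phi}) with $\sigma=\sigma_p$. Then $\phi_p$ is increasing and bi-Lipschitz, and
$$\lim_{t\to+\infty}\big\|u_p(t,\cdot)-u_p^0\big(\phi_p(\cdot-\sigma_pt)\big)\big\|_{L^1(\R)}=0.$$
More precisely, with constants which also depend on $w^\pm$,
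\begin{equation}\label{rate}
\big\|u_p(t,\cdot)-u_p^0\big(\phi_p(\cdot-\sigma_pt)\big)\big\|_{L^1(\R)}
\le C\Big(\tau(ct)+\omega\big(\tau(ct)\big)\Big),\qquad t>C\tau(0).
\end{equation}
\end{theorem}

\begin{proof}
The first assertion is contained in Lemma \ref{L2.2}. Write
$\hat\xi(y)=\xi(t,\sigma t+y)$. By (\ref{xistab}),
\begin{equation}\label{near}
|\hat\xi(0)-t\zeta|\le C\tau(0),\qquad\zeta=\xi^R(1,\sigma).
\end{equation}
We have $\nu_q\zeta_q>0$ for $q\notin S$, and $\hat\xi$ is Lipschitz. So there are
$c_1,c_2>0$ such that, for $t>C\tau(0)$,
$$\nu_q\hat\xi_q(y)\ge c_1t,\qquad q\notin S,\quad|y|\le c_2t.$$
By Lemma \ref{L3.2}, the equations (\ref{formula}) with index in $S$ have right-hand
side $y$. Subtract from them the identity $F_S(\phi(y))+d=y\one$. With
$\hat\xi_S=(\hat\xi_q)_{q\in S}$, we obtain for $p\in S$ and $|y|\le c_2t$
$$\big|\big(F_S(\hat\xi_S(y))-F_S(\phi(y))\big)_p\big|
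=\Big|\sum_{q\notin S}\int_{\hat\xi_q(y)}^{\nu_q\infty}a_q(w^0)\,g_{pq}(u_q^0)\,\md x\Big|
\le C\tau(c_1t).$$
Lemma \ref{L2.2} then gives
\begin{equation}\label{unif}
|\hat\xi_p(y)-\phi_p(y)|\le C\tau(c_1t),\qquad|y|\le c_2t.
\end{equation}
By Lemma \ref{L3.1}, the integral of $|u_p^0(\hat\xi_p)-u_p^0(\phi_p)|$ over
$|y|\le c_2t$ is at most $C\omega(\tau(c_1t))$.

It remains to consider $\pm y>c_2t$. We have $|\hat\xi_p(0)|\le C\tau(0)$ by
(\ref{near}), since $\zeta_p=0$, and $|\phi_p(0)|\le C\tau(0)$ by (\ref{phi}). Both
functions have derivative at least $c$. Enlarging the constant in $t>C\tau(0)$, we get
$\pm\hat\xi_p(y)\ge c_3t$ and $\pm\phi_p(y)\ge c_3t$. After a change of variable, the
integrals of $|u_p^0(\hat\xi_p)-u_p^\pm|$ and $|u_p^0(\phi_p)-u_p^\pm|$ over this region
are at most $C\tau(c_3t)$. This proves (\ref{rate}).
\end{proof}

\begin{remark}\label{R3.1}
(1) If $S=\{p\}$, which is always the case for constant multiplicity, then $\phi_p$ is
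the inverse of
\begin{equation}\label{psi}
\psi_p(x)=d_p+\int_0^xa_p\big(w^0(y)\big)\,\md y.
\end{equation}
By (\ref{unif}), this is the function in Proposition \ref{P1.1}. Its derivative
$\rho_p(w^0)/\rho_p(\bar w[u_p^0])$ lies between two positive constants, so the
hypothesis made there is always satisfied.

(2) If $w^0\in BV$ and $w^0-w^R=O(|x|^{-1-\alpha})$ with $\alpha>0$, then (\ref{rate})
gives the rate $t^{-\alpha}$, found in \cite{PY10} for extremal surfaces. If $w^0=w^R$
outside a bounded interval, the error vanishes after a finite time, as in
\cite[Theorem 2.1]{PY12}.
\end{remark}

Every family of integrable traveling waves is the limit of exactly one solution.

\begin{corol}\label{C3.1}
Let $w^+=w^-=\bar w$, with $\bar\mu_1,\dots,\bar\mu_s$ distinct. Let $\mathcal X$ be the
set of data $w^0$ with $w^0-\bar w\in L^1(\R)$, endowed with the $L^1$ distance. The map
$w^0\mapsto U=(u_p^0\circ\phi_p)_{p\in K_s}$ is a homeomorphism of $\mathcal X$ onto
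itself.
\end{corol}

\begin{proof}
Here $\sigma_p=\bar\mu_p$. Let $\nu_{pq}=\sgn(\bar\mu_p-\bar\mu_q)$. For $U\in\mathcal X$
define
$$G_p(\eta)=\eta_p-\sum_{q\ne p}\int_{\eta_q}^{\nu_{pq}\infty}g_{pq}(U_q(y))\,\md y.$$
Up to a constant, $G$ is a map of the type in Lemma \ref{L2.2}. So
$\eta(x)=G^{-1}(x\one)$ has increasing bi-Lipschitz components.

If $U$ is the image of $w^0$, the substitutions $y\mapsto\psi_q(y)$ turn $F(x\one)=x\one$
into $G(\psi(x))=x\one$. Hence $\psi=\eta$, and $u_p^0=U_p\circ\eta_p$ is determined by
$U$.

Conversely, given $U$, define $w^0\in\mathcal X$ by $u_p^0=U_p\circ\eta_p$.
Differentiating $G(\eta(x))=x\one$ and comparing with (\ref{st}), we get
$\eta_q'=a_q(w^0)$. Then $G(\eta(0))=0$ says that $\eta_p(0)=d_p$. So $\eta=\psi$, and $U$
is the image of $w^0$.

Finally, $\phi$ and $\eta$ depend in a Lipschitz way, in the uniform norm, on
$w^0\in\mathcal X$ and $U\in\mathcal X$ respectively, by the argument of (\ref{xiF}).
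Lemma \ref{L3.1} gives the continuity in both directions.
\end{proof}

We turn to arbitrary bounded data. Fix $p$ such that $\mu_q\ne\mu_p$ on $Q$ for all
$q\ne p$, and let now $\nu_q=\sgn(\mu_p-\mu_q)$. We follow the characteristic
$x=\gamma(t)$ defined by $\xi_p(t,\gamma(t))=0$, and set $z_q(t)=\xi_q(t,\gamma(t))$.

\begin{theorem}\label{T3.2}
Assume (\ref{rich}), and let $w^0$ be any datum. Then $w(t,\gamma(t)+\cdot)$ converges in
$L^1_{loc}(\R)$ as $t\to+\infty$ if and only if there is $\bar w\in Q$ such that
\begin{equation}\label{mean}
\lim_{x\to\nu_q\infty}\int_x^{x+1}|u_q^0-\bar u_q|\,\md y=0\qquad\text{for all }q\ne p.
\end{equation}
In this case the limit is $\bar w[u_p^0\circ\chi]$, where $\chi$ is the inverse of
$x\mapsto\int_0^xa_p(w^0)\,\md y$, and
\begin{equation}\label{phase}
\gamma(t)=\bar\mu_pt+\sum_{q\ne p}\int_0^{z_q(t)}a_q(w^0)\,g_{pq}(u_q^0)\,\md y,
\qquad ct\le\nu_qz_q(t)\le Ct.
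\end{equation}
If moreover $u_p^0-u_p^\pm\in L^r(\R^\pm)$ for some constants $u_p^\pm$ and some
$r\in[1,\infty)$, then $u_p(t,\gamma(t)+\cdot)-u_p^0\circ\chi\to0$ in $L^r(\R)$.
\end{theorem}

\begin{proof}
In the coordinates $(t,\xi_p)$, (\ref{dxi}) shows that the time derivative of $\xi_q$ is
$(\mu_p-\mu_q)\,a_q(w)/a_q(w^0(\xi_q))$ almost everywhere. Integrating in $t$ and using
the continuity of $\xi_q$, we get $ct\le\nu_qz_q(t)\le Ct$. The identity in
(\ref{phase}) is the $p$th equation of (\ref{formula}) at $x=\gamma(t)$.

Write $\hat\xi(y)=\xi(t,\gamma(t)+y)$ and $\hat w(y)=w(t,\gamma(t)+y)$. Assume
(\ref{mean}). Since $\hat\xi_q$ is uniformly bi-Lipschitz and $\hat\xi_q(0)\to\nu_q\infty$,
we have $\hat u_q\to\bar u_q$ in $L^1_{loc}$ for $q\ne p$. Hence $a_p(\hat w)\to1$ in
$L^1_{loc}$. By (\ref{dxi}),
$$\int_0^{\hat\xi_p(y)}a_p(w^0)\,\md x=\int_0^ya_p(\hat w)\,\md y'\longrightarrow y$$
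locally uniformly. Thus $\hat\xi_p\to\chi$ locally uniformly, and
$\hat u_p\to u_p^0\circ\chi$ in $L^1_{loc}$ by Lemma \ref{L3.1}. The functions being
bounded, the convergence also holds in $L^r_{loc}$. If $u_p^0-u_p^\pm\in L^r(\R^\pm)$,
the contribution of large $|y|$ is small uniformly in $t$, because $\hat\xi_p$ and $\chi$
vanish at $0$ and are uniformly bi-Lipschitz.

Conversely, assume that $\hat w$ converges in $L^1_{loc}$, and fix $q\ne p$. Put
$Y(x)=\int_0^x\rho_q(w^0)\,\md y$ and $W=u_q^0\circ Y^{-1}$. By (\ref{dxi}),
$$\hat u_q(y)=W\big(Y(z_q(t))+\alpha_t(y)\big),\qquad
\alpha_t(y)=\int_0^y\rho_q(\hat w)\,\md y'.$$
The maps $\alpha_t$ are uniformly bi-Lipschitz and converge locally uniformly, and so do
their inverses. By Lemma \ref{L3.1}, $W(Y(z_q(t))+\cdot)$ converges in $L^1_{loc}$. Now
$Y(z_q(t))$ is continuous and tends to $\nu_q\infty$. So $W(k+\cdot)$ converges as
$k\to\nu_q\infty$. The limit is invariant under translations, hence equal to a constant
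$\bar u_q$. Since $Y$ is bi-Lipschitz, (\ref{mean}) follows.
\end{proof}

\section{$L^1$ stability of entropy solutions}

Let $w^1$ and $w^2$ be the entropy solutions with data $w^{1,0}$ and $w^{2,0}$. We
measure the stability of $w^1$, uniformly in time, by
$$\Omega(r)=\sup\Big\{\|w^2(t,\cdot)-w^1(t,\cdot)\|_{L^1(\R)}:\ t\ge0,\
\|w^{2,0}-w^{1,0}\|_{L^1(\R)}\le r\Big\}.$$
The next theorem identifies this function up to a constant factor.

\begin{theorem}\label{T4.1}
Assume (\ref{rich}) and let $\omega=\omega_{w^{1,0}}$.

{\rm(i)} For all $r>0$,
\begin{equation}\label{upper}
\Omega(r)\le C\big(r+\omega(r)\big).
\end{equation}
Thus $\Omega(r)\to0$ as $r\to0$ if $w^{1,0}-w^R\in L^1(\R)$, and
$\Omega(r)\le C(1+TV(w^{1,0}))\,r$ if $w^{1,0}\in BV(\R)$. For arbitrary data and each
$t$, the map $w^0\mapsto w(t,\cdot)$ is continuous in $L^1_{loc}(\R)$.

{\rm(ii)} Let $w^{1,0}-\bar w\in L^1(\R)$, with $\bar\mu_1,\dots,\bar\mu_s$ distinct.
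Suppose that for each $p$ there are $q\ne p$ and $v\in Q_q$ with
$\mu_p(\bar w[v])\ne\bar\mu_p$. Then, with a constant which also depends on $\bar w$,
$$\Omega(r)\ge c\big(r+\omega(r)\big),\qquad r>0.$$
In particular, $\Omega(r)=O(r)$ as $r\to0$ if and only if $w^{1,0}\in BV(\R)$.
\end{theorem}

The lower bound comes from the fact that a remote pulse translates a whole wave.

\begin{lemma}\label{L4.1}
Let $w^0-\bar w\in L^1(\R)$, with $\bar\mu_1,\dots,\bar\mu_s$ distinct. Let $q\ne p$,
$v\in Q_q$, $h>0$ and $\nu=\sgn(\bar\mu_p-\bar\mu_q)$. Let $w^{0,m}$ be obtained from
$w^0$ by giving it the value $\bar w[v]$ on an interval $E_m$ of length $h$, where $E_m$
tends to $\nu\infty$. Then $\|w^{0,m}-w^0\|_{L^1}\to h|v-\bar u_q|$, and the limit
profiles of Corollary \ref{C3.1} satisfy
$$U_p^m\longrightarrow U_p\big(\cdot-\nu h\,g_{pq}(v)\big)\quad\text{in }L^1_{loc}(\R).$$
\end{lemma}

\begin{proof}
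The first assertion holds because $\int_{E_m}|w^0-\bar w|\to0$. For the same reason, the
contribution of $E_m$ to the integrals (\ref{phi}) for $w^0$ tends to zero. For $w^{0,m}$
it is exactly $\nu h\,g_{pq}(v)$, since $a_q(\bar w[v])=1$ and $g_{pl}(\bar u_l)=0$ for
$l\ne p$. On any bounded set, $w^{0,m}=w^0$ for large $m$. By (\ref{psi}),
$\psi_p^m\to\psi_p+\nu h\,g_{pq}(v)$ locally uniformly, and Lemma \ref{L3.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
(i) We write
$$u_p^2-u_p^1=\big(u_p^{2,0}-u_p^{1,0}\big)(\xi_p^2)
+\big(u_p^{1,0}(\xi_p^2)-u_p^{1,0}(\xi_p^1)\big).$$
The first term has $L^1$ norm at most $Cr$, by a change of variable. The second has norm
at most $C\omega(r)$, by (\ref{xistab}) and Lemma \ref{L3.1}. This proves (\ref{upper}).
If the data converge in $L^1_{loc}$, the maps $F$ converge locally uniformly. So do the
functions $\xi$, by (\ref{xiF}), and Lemma \ref{L3.1} gives the continuity.

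(ii) Taking $t=0$ shows that $\Omega(r)\ge r$. Fix $p$, and choose $q$ and $v$ as in the
statement. Then $g_{pq}(v)\ne0$ by (\ref{geig}). Apply Lemma \ref{L4.1} to $w^{1,0}$ with
$h\le r/(2|v-\bar u_q|)$. Letting $t\to+\infty$ by Theorem \ref{T3.1}, we get
$\Omega(r)\ge\|U_p^m-U_p\|_{L^1}$ for large $m$. Hence
$$\Omega(r)\ge\big\|U_p\big(\cdot-\nu h\,g_{pq}(v)\big)-U_p\big\|_{L^1(\R)}.$$
The right-hand side is even in the shift. Taking the supremum over $h$ therefore gives
$\Omega(r)\ge\omega_{U_p}(cr)\ge c'\omega_{U_p}(r)$. Since $u_p^{1,0}=U_p\circ\psi_p$,
Lemma \ref{L3.1} with $\alpha=\psi_p$ and $\beta=\psi_p(\cdot+k)$ yields
$\omega_{u_p^{1,0}}(r)\le C\omega_{U_p}(r)$. Summing over $p$ completes the proof.
\end{proof}

\section{Necessity of the richness condition}

In this section we drop (\ref{rich}). We only assume that (\ref{sys}) is strictly
hyperbolic on $Q$ and that $\pa_l\lambda_l=0$ for all $l$. There is no conservative form
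in general, so we work with smooth solutions. Put
$$b_{lr}=\frac{\pa_r\lambda_l}{\lambda_r-\lambda_l},\qquad r\ne l.$$
As $Q$ is a box, the system is rich if and only if $\pa_jb_{ik}=\pa_kb_{ij}$ for all
distinct $i,j,k$.

\begin{theorem}\label{T5.1}
Suppose that the system is not rich. Then there are a state $\bar w$ in the interior of
$Q$ and an index $i$ with the following property. For every $\eps>0$ there is a
$C^\infty$ datum with
$$\|w^0-\bar w\|_{L^1(\R)}+\|w^0-\bar w\|_{L^\infty(\R)}\le\eps,\qquad
\lim_{|x|\to\infty}w^0(x)=\bar w,$$
whose solution is global and smooth, satisfies $w(t,\cdot)-\bar w\in L^1(\R)$ for every
$t$, and
$$\limsup_{t\to+\infty}\|w_i(t,\cdot)-\bar w_i\|_{L^1(\R)}=+\infty.$$
Consequently $\bar w$ is not $L^1$ stable, and there are no profile $U$ and phase
$\gamma(t)$ such that $w_i(t,\cdot)-U(\cdot-\gamma(t))\to0$ in $L^1(\R)$.
\end{theorem}

Repeated interactions of three families are a known source of instability; see Joly,
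M\'etivier and Rauch \cite{JMR94}. The difficulty here is that the two waves needed to
amplify a third one may have a much larger $L^1$ norm than their output. We overcome it
by using each of them many times: $2P$ waves will amplify $P^2$ others.

We use the classical theory of symmetric hyperbolic systems (see \cite{Ma84}). Smooth
data give a unique local smooth solution, which propagates at finite speed and can be
continued as long as it stays in a compact set of states with bounded gradient. It
depends smoothly on parameters, since these can be regarded as additional space
variables.

Choose an interior state $\bar w$ and distinct $i,j,k$ such that
$\kappa=\pa_jb_{ik}-\pa_kb_{ij}$ does not vanish at $\bar w$. Exchanging $j$ and $k$ if
necessary, we assume $\kappa(\bar w)<0$. We normalize $\bar w=0$ and, by passing to a
moving frame, $\lambda_i(0)=0$. Write $\bar\lambda_l=\lambda_l(0)$. All components other
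than $w_i,w_j,w_k$ are kept equal to zero. The data take values in a cube $B$ centered at
$0$, so small that $\kappa\le-c_0<0$ on $B$ and that the oscillation of the eigenvalues
on $B$ is less than $1/100$ of the gaps between the $\bar\lambda_l$.

An \emph{$l$-wave} is a smooth compactly supported profile for $w_l$. We regard it as
occupying an interval which contains its support. As long as it meets no other wave, it
moves rigidly with speed $\bar\lambda_l$. Let $X_l(t,x)$ be the $l$th characteristic
issued from $x$, and $J_l=\pa_xX_l$.

\begin{lemma}\label{L5.1}
Smooth data with values in $B$ give smooth solutions for all $t\in\R$. Along an $l$th
characteristic,
\begin{equation}\label{jac}
\md\ln J_l=-\sum_{r\ne l}b_{lr}(w)\,\md w_r.
\end{equation}
When exactly two waves cross, both emerge with unchanged profiles. They are translated,
relative to free motion, by amounts which depend only on the two profiles.
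\end{lemma}

\begin{proof}
Along the characteristic, the time derivative of $\ln J_l$ is
$\sum_{r\ne l}\pa_r\lambda_l\,\pa_xw_r$, and that of $w_r$ is
$(\lambda_l-\lambda_r)\pa_xw_r$. This gives (\ref{jac}). By finite propagation speed, it
suffices to prove global existence for compactly supported data. The $r$th
characteristics are crossed in monotone order, so the variation of $w_r$ along the curve
is at most that of $w_r^0$. Hence $\ln J_l$ and $\pa_xw_l=(w_l^0)'/J_l$ remain bounded,
and the solution is global (compare \cite{RS67}).

When an $l$-wave crosses an $r$-wave, only $w_r$ varies along an $l$th characteristic,
and it goes from $0$ to $0$. The integral of (\ref{jac}) vanishes, so the $l$-wave is
translated rigidly. The amount does not depend on the place and time of the collision, by
translation invariance.
\end{proof}

The next lemma provides a triple collision which amplifies the $i$-wave and leaves the
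other two waves fit for further use.

\begin{lemma}\label{L5.2}
Let $A>1$, and let $\eps>0$ be small. There are an integer $m$, an $i$-wave $\theta$ with
$\|\theta\|_{L^1}=1$, and families of $j$-waves $f_j^\ell$ and $k$-waves $f_k^{\ell'}$
with values in $[0,\eps]$, indexed by $\ell,\ell'$ near $0$ in $\R^{2m-1}$, such that the
following holds for all small $(\ell,\ell',\delta)$.

The waves $\delta\theta$, $f_j^\ell$, $f_k^{\ell'}$ occupy disjoint intervals, the faster
ones being on the left. Taken as initial datum, they produce after a fixed time three
separated outgoing waves: an $i$-wave of $L^1$ norm at least $A|\delta|$, and translates
of $f_j^{\hat\ell}$ and $f_k^{\hat\ell'}$. For a constant vector $D$,
\begin{equation}\label{alter}
(\hat\ell,\hat\ell')=(\ell,\ell')+\delta D+O\big(\delta^2+|\delta|(|\ell|+|\ell'|)\big).
\end{equation}
\end{lemma}

\begin{proof}
We first build a reference solution with $w_i\equiv0$. Choose $m$ with
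$c_0m\eps^2\ge\ln(2A)$. Choose the data so that
$$y\longmapsto\big(w_j^0(-\bar\lambda_jy),\,w_k^0(-\bar\lambda_ky)\big)$$
is a smooth path which starts from $0$ and runs $m$ times counterclockwise around the
square $[0,\eps]^2$. It describes the $r$th side for $y\in[3^r,2\cdot3^r]$,
$r=1,\dots,4m$, and is at rest otherwise. Thus each of $w_j^0$, $w_k^0$ is locally
constant outside $2m$ disjoint compact intervals. We call these intervals, and the strips
swept by the characteristics of the same family issued from them, \emph{transitions}.

Let $\Gamma$ be the $i$th characteristic through the origin. For $l=j,k$ and $y>0$, the
$l$th characteristic issued from $-\bar\lambda_ly$ meets $\Gamma$ exactly once, at a time
in $[0.9y,1.1y]$, by the choice of $B$. So the $4m$ transitions meet $\Gamma$ in disjoint
time intervals, in the order of $r$. Along $\Gamma$, the pair $(w_j,w_k)$ therefore runs
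$m$ times around the square. By (\ref{jac}) and Green's formula, $\ln J_i$ increases
along $\Gamma$ by
$$-m\iint_{[0,\eps]^2}\kappa\,\md w_j\,\md w_k\ge\ln(2A).$$

Choose $t_-<0<t_+$ so that the $j$-wave, the $k$-wave and $\Gamma$ are separated at both
times, in incoming order at $t_-$ and in outgoing order at $t_+$. From now on $t_-$ is
the initial time. Let $f_j^0,f_k^0$ be the profiles at that time. Define $f_j^\ell$ by
keeping the first transition of $f_j^0$ fixed and translating the others by
$\ell_1,\dots,\ell_{2m-1}$, the constant values in between being unchanged. Define
$f_k^{\ell'}$ in the same way.

Let $I$ be a compact interval around the point of $\Gamma$ at time $t_-$, and let
$\Sigma$ be the strip swept by the $i$th characteristics issued from $I$. Take $\theta$
supported in $I$. If $I$ is short enough, the following properties hold for the reference
solution, and then by continuity for all small $(\ell,\ell',\delta)$:
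\begin{itemize}
\item[(a)] the $j$-wave, the $k$-wave and $\Sigma$ are separated at times $t_\pm$, in the
same order as before;
\item[(b)] $J_i(t_+,\cdot)>A$ on $I$;
\item[(c)] no point of $\Sigma$ lies both in a $j$-transition and in a $k$-transition.
\end{itemize}
By (b), the outgoing $i$-wave has norm $\int|\delta\theta|J_i\,\md x\ge A|\delta|$.

Consider a $j$th characteristic inside a $j$-transition. While it crosses $\Sigma$, $w_k$
is constant by (c), and $w_i$ goes from $0$ to $0$. This part contributes nothing to the
integral of (\ref{jac}). On the two remaining parts $w_i=0$, and $w_k$ goes from $0$ to
some value and then back to $0$, so their contributions cancel. Hence $J_j(t_+,\cdot)=1$
on the transitions, and each of them is translated rigidly. The outgoing $j$-wave is thus
a translate of some $f_j^{\hat\ell}$. The same holds for the $k$-wave.

The vector $(\hat\ell,\hat\ell')$ is given by the positions at time $t_+$ of finitely many
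characteristics, so it is a smooth function of $(\ell,\ell',\delta)$. It equals
$(\ell,\ell')$ for $\delta=0$, by Lemma \ref{L5.1}. Taylor's formula gives (\ref{alter}).
\end{proof}

\begin{lemma}\label{L5.3}
For every small $\eps>0$ and every $N\ge1$, there are a smooth compactly supported datum
with $\|w^0\|_{L^1}\le\eps$ and $\|w^0\|_{L^\infty}\le\eps$, and a time $t_N>N$, such that
$$\|w(t,\cdot)\|_{L^1}=\|w^0\|_{L^1}\quad\text{for }0\le t\le N,\qquad
\|w_i(t,\cdot)\|_{L^1}\ge N\quad\text{for }t\ge t_N.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{L5.2} with $A=2N/\eps$. Let $M=\|f_j^0\|_{L^1}+\|f_k^0\|_{L^1}$, let $P$
be a large integer, and put $\delta=M/P$. In this proof, $C$ may depend on $A$ and $\eps$
but not on $P$.

\emph{Step 1: the recursion.} We want $P$ copies of $f_j^0$, numbered by $\alpha$, to
cross $P$ copies of $f_k^0$, numbered by $\beta$. The crossing $(\alpha,\beta)$ is to be
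the collision of Lemma \ref{L5.2}, with the $i$-wave $(-1)^{\alpha+\beta}\delta\theta$.
Accordingly, set $\ell_{\alpha,0}=\ell'_{0,\beta}=0$, and let
$(\ell_{\alpha,\beta},\ell'_{\alpha,\beta})$ be the image $(\hat\ell,\hat\ell')$ of
$(\ell_{\alpha,\beta-1},\ell'_{\alpha-1,\beta})$ for the amplitude
$(-1)^{\alpha+\beta}\delta$.

Let $e_r$ be the largest of the norms of these vectors for $\alpha+\beta\le r$. Sum
(\ref{alter}) along a row or a column. The terms $\pm\delta D$ alternate in sign, so
$$e_r\le C(\delta+P\delta^2)+C\delta\sum_{r'<r}e_{r'},\qquad r\le2P,$$
as long as the parameters stay in the range of Lemma \ref{L5.2}. The discrete Gronwall
inequality gives $e_r\le C\delta(1+M)e^{2CM}$, which tends to $0$ as $P\to\infty$. We fix
$P$ so large that the whole recursion is defined and
$\delta\|\theta\|_{L^\infty}\le\eps$.

\emph{Step 2: the geometry.} In the $(t,x)$ plane, draw $P$ lines of speed
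$\bar\lambda_j$ and $P$ lines of speed $\bar\lambda_k$, so that their $P^2$ crossing
points have distinct $x$ coordinates. Number them so that, as $t$ increases, each line
meets those of the other family in increasing order. Through each crossing point draw a
line of speed $0$. The only triple points of this arrangement are the $P^2$ crossings.
Translate the figure so that all its intersection points lie in $t>0$, and magnify it by
a large factor $T$.

At $t=0$, put $f_j^0$ or $f_k^0$ at the foot of each line of the first two families. Put
$(-1)^{\alpha+\beta}\delta\theta$ at the foot of the line of speed $0$ through the
crossing $(\alpha,\beta)$, with an offset $o_{\alpha\beta}$ to be chosen.

If all the triple collisions are those of Step 1, the profile of every wave at every
stage is prescribed by the recursion, because binary collisions do not change profiles.
The translation undergone in each collision is then prescribed as well, by Lemmas
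\ref{L5.1} and \ref{L5.2}. Thus we can compute in advance, independently of $T$ and of
the $o_{\alpha\beta}$, the total translation of each wave before each crossing. Since
$\bar\lambda_j\ne\bar\lambda_k$, the $j$-wave and the $k$-wave arriving at
$(\alpha,\beta)$ have the relative position required in Lemma \ref{L5.2} at exactly one
time. We choose $o_{\alpha\beta}$ so that the $i$-wave is in the required position at
that time. These offsets do not depend on $T$.

In the evolution so described, each wave stays within a distance of its line which is
independent of $T$. For large $T$, the collisions therefore take place in disjoint
neighborhoods of the intersection points, and each involves only the waves whose lines
meet there. Going through these points in order of time, we see by uniqueness and finite
propagation speed that this evolution is the solution.

\emph{Step 3: the norms.} The datum has $L^1$ norm $PM+P^2\delta=2PM$, and this norm is
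constant until the first collision. After the last one, $w_i$ has norm at least
$AP^2\delta=APM$. The system is invariant under dilations of $(t,x)$. Dilate by the factor
$\eps/(2PM)$, so that these two numbers become $\eps$ and $N$. This factor is independent
of $T$, so for large $T$ the first collision occurs after time $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.1}]
For each $N\ge1$, take the datum of Lemma \ref{L5.3} with $2^{-N-1}\eps$ in place of
$\eps$. We may assume that the times $t_N$ increase. Let $\Lambda$ bound the speeds on
$B$. Translate the $N$th datum so that it lies to the right of the previous one, at a
distance larger than $2\Lambda t_N$, and let $w^0$ be the sum of all of them. Then $w^0$
is smooth, tends to $0$ at infinity and has the required norms. Its solution is global by
Lemma \ref{L5.1}.

Up to time $t_N$, the $N$th piece evolves as if it were alone. Hence
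$\|w_i(t_N,\cdot)\|_{L^1}\ge N$. At a given time $t$, the pieces with $N>t$ still have
their initial norms, and the others have bounded support, so $w(t,\cdot)\in L^1(\R)$.
Finally, if $w_i(t,\cdot)-U(\cdot-\gamma(t))$ tended to $0$ in $L^1$, then $U$ would be
integrable and $\|w_i(t,\cdot)\|_{L^1}$ would stay bounded for large $t$.
\end{proof}

\section{Examples}

We illustrate Sections 2--4 with two families of systems. The first has no common
density when $n\ge3$, and the second allows crossing eigenvalues.

\subsection{A system without a common density}

Let $Q$ be any box on which $w_1>\dots>w_n$, and consider the system
$$\lambda_i=\sum_{j\ne i}w_j,\qquad N_i=\prod_{j\ne i}\frac1{|w_i-w_j|},$$
of the type studied in \cite{Fe91}. Condition (\ref{rich}) holds, and
$\lambda_1<\dots<\lambda_n$. For $n=2$, this is the system satisfied by the two
eigenvalues of the Born--Infeld equations \cite[Section 5]{PY12}. For $n\ge3$, a common
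density $N$ would satisfy $\pa_3\ln N=(w_1-w_3)^{-1}=(w_2-w_3)^{-1}$, which is impossible.
So Proposition \ref{P1.1} does not apply, even to small data. Here
$$a_i(w)=\prod_{j\ne i}\frac{w_i-\bar w_j}{w_i-w_j},\qquad
g_{ij}(w_j)=\frac{w_j-\bar w_j}{w_j-\bar w_i}\quad(i\ne j).$$
If $w^0-w^R\in L^1(\R)$, Theorem \ref{T3.1} shows that $w_i$ converges to a traveling
wave of speed $\sum_{j<i}w_j^++\sum_{j>i}w_j^-$, whose profile is given by (\ref{phi})
and (\ref{psi}). For $w^+=w^-$, the hypotheses of Corollary \ref{C3.1} and Theorem
\ref{T4.1}(ii) are satisfied.

This system also shows that integrability is the right condition in Theorem \ref{T3.1}.
Let $n=2$ and let $\bar w$ be an interior state. Let $w_1^0-\bar w_1$ be nonzero with
compact support. Let $w_2^0-\bar w_2$ equal $1/|x|$ near $-\infty$ and vanish near
$+\infty$. Then $w^0-\bar w\in L^r(\R)$ for all $r>1$. Since
$a_2g_{12}=(\bar w_2-w_2)/(w_1-w_2)$, formula (\ref{phase}) with $p=1$ gives
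$$\gamma(t)=\bar w_2\,t+\frac{\ln t}{\bar w_1-\bar w_2}+O(1).$$
By Theorem \ref{T3.2}, $w_1(t,\gamma(t)+\cdot)$ converges in $L^1$ to a nonconstant
profile. Hence $w_1$ has no $L^1$ limit in any frame of constant speed.

\subsection{Soliton gases with finitely many components}

Let $v\in\R^n$, and let $(k_{ij})$ be a real matrix with zero diagonal. Put
$G(w)=(\delta_{ij}-k_{ij}w_j)$, and define
$$N_i=\big(G^{-1}\one\big)_i,\qquad N_i\lambda_i=\big(G^{-1}v\big)_i.$$
The densities $f_i=N_iw_i$ then satisfy
$$\pa_tf_i+\pa_x(\lambda_if_i)=0,\qquad
\lambda_i=v_i+\sum_jk_{ij}f_j\,(\lambda_j-\lambda_i).$$
For a symmetric matrix $(k_{ij})$, these are the cold-gas reductions of the kinetic
equation for solitons \cite{EKPZ}. Differentiating $G^{-1}$ gives
$\pa_j(N_i\lambda_i)=\lambda_j\,\pa_jN_i$, which is (\ref{rich}). Theorems \ref{T2.1},
\ref{T3.1} and \ref{T4.1}(i) therefore hold on every box where $G$ is invertible and the
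$N_i$ are positive, with no contraction condition.

The eigenvalues need not have constant multiplicity. If $n=3$, $v_1=v_2\ne v_3$ and
$k_{13}\ne k_{23}$, then
$$\lambda_1-\lambda_2=(k_{13}-k_{23})(v_3-v_1)\,w_3+O(|w|^2)$$
changes sign in every neighborhood of the origin. For data converging integrably to $0$,
the first two waves then have the same speed and never separate. Their limit profiles are
given by (\ref{phi}) with $S=\{1,2\}$.

\end{document}
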